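\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, enumitem, fullpage, mathrsfs, mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\bulk}{\mathscr K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof of Lipschitz rigidity for scalar curvature on singular manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cone-like singularities, doubling, harmonic maps, Lipschitz maps, scalar curvature bound}
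\subjclass{Primary: 53C23, 53C24; Secondary: 53C21, 53C27}

\begin{abstract}
We give a short proof of Sch\"onlinner's Llarull-type theorem for Lipschitz maps on odd-dimensional spin manifolds with cone-like singularities. The same argument gives the even-dimensional theorem of Cecchini, Hanke, Schick and Sch\"onlinner.

Doubling along an explicit neck carries an eigenvalue form of Llarull's inequality from closed manifolds to singular ones. A first variation of the comparison map in this inequality shows that the map is harmonic, and therefore smooth. Only smooth Dirac operators on closed even-dimensional manifolds are used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

The round metric on the sphere cannot be enlarged without lowering its scalar curvature somewhere. Llarull proved this with a twisted Dirac operator, in the following strong form.

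\begin{theorem}[{\cite[Theorems B and C]{Llarull}}]\label{thm:Llarull}
Let $(X,g)$ be a closed connected Riemannian spin manifold of dimension $m\geq3$ with $\scal_g\geq m(m-1)$. Every smooth area non-increasing map of non-zero degree from $X$ to the unit sphere $\sphere^m$ is a Riemannian isometry.
\end{theorem}

Versions for Lipschitz maps are due to Cecchini, Hanke and Schick \cite{CHS}, to Lee and Tam \cite{LeeTam} and to B\"ar \cite{Baer}. The new difficulty there is that a Lipschitz map may have folds even if its differential is an isometry almost everywhere.

Cone-like singularities of the domain were admitted by Cecchini, Hanke, Schick and Sch\"onlinner \cite[Theorem 1.8]{CHSS} in even dimensions, and by Sch\"onlinner \cite[Main Theorem]{Sch} in odd dimensions. The purpose of this article is to give a simpler proof of the latter result. Since the parity of the dimension plays almost no role, we recover the former as well. We use the definitions of these two papers.

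\begin{definition}\label{def:cone}
Let $g_r$, $0<r<\vartheta$, be a smooth family of Riemannian metrics on a closed manifold $M$ which converges in $C^2$, as $r\to0$, to a $C^2$-Riemannian metric $g_0$. Suppose that at each point of $M$
\begin{equation}\label{eq:conelimits}
\lim_{r\to0}|r\,\partial_rg_r|_{g_r}=0,\qquad \lim_{r\to0}|r^2\partial_r^2g_r|_{g_r}=0 .
\end{equation}
Then $dr^2+r^2g_r$ is a \emph{generalized cone metric} on $M\times(0,\vartheta)$.
\end{definition}

\begin{definition}
A \emph{compact Riemannian manifold with cone-like singularities} is a smooth Riemannian manifold $(N,G)$ containing a compact submanifold $\bulk$, with possibly empty boundary $M$, whose complement is isometric to $M\times(0,\vartheta)$ with a generalized cone metric, for some $0<\vartheta\leq1$. One calls $M$ the \emph{link}.
\end{definition}

Let $(N,G)$ be such a manifold, connected, oriented and of dimension $n+1$. We identify $N\setminus\bulk$ with $M\times(0,\vartheta)$ and put
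\[
N_\delta:=N\setminus\bigl(M\times(0,\delta)\bigr),\qquad 0<\delta<\vartheta .
\]
These compact connected manifolds exhaust $N$. The metric completion $\overline N$ is compact. It is obtained by adding one \emph{cone point} $x_i$ for each component $M_i$ of $M$, where $i=1,\dots,\ell$.

A map $f\colon N\to\sphere^{n+1}$ that is Lipschitz for the path metric has a Lipschitz extension $\bar f$ to $\overline N$. Let $B$ be a union of small disjoint balls centered at the points of the set $\{\bar f(x_1),\dots,\bar f(x_\ell)\}$. The \emph{degree} of $f$ is that of the map of pairs $f\colon(N_\delta,\partial N_\delta)\to(\sphere^{n+1},B)$ for small $\delta$. We call $f$ \emph{area non-increasing} at a point of differentiability $p$ if $\Lambda^2d_pf$ has operator norm at most $1$.

\begin{maintheorem}
Let $n\geq2$ and let $(N,G)$ be an $(n+1)$-dimensional compact connected oriented Riemannian manifold with cone-like singularities and cone points $x_1,\dots,x_\ell$. Suppose that $N$ is spin and that $\scal_G\geq(n+1)n$. Let $f\colon N\to\sphere^{n+1}$ be a Lipschitz map which has non-zero degree and is area non-increasing almost everywhere.

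Then $f$ is smooth and maps $(N,G)$ isometrically onto $\sphere^{n+1}\setminus\{\bar f(x_1),\dots,\bar f(x_\ell)\}$. Thus $N$ is diffeomorphic to a punctured sphere.
\end{maintheorem}

For even $n$ this is the theorem of \cite{Sch}. The proof there rests on the theory of abstract cone operators, on Dirac operators twisted with Lipschitz bundles, and on a spectral flow formula for singular manifolds. Folds are then excluded by a spinorial argument, after which the theory of quasiregular maps applies through \cite[Theorem 2.4]{CHS}.

We need none of these tools. Our starting point is that, on a closed spin manifold, a map of non-zero degree to the sphere prevents a certain Schr\"odinger operator from being positive. Two observations then suffice.
\begin{itemize}
\item Two copies of $N$ can be joined at the cone points by necks given by an explicit formula. The loss of scalar curvature is arbitrarily small, so the eigenvalue bound passes to $N$.
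\item The bound applies to all compactly supported perturbations of $f$, and it is an equality for $f$. Hence $f$ satisfies an Euler--Lagrange equation, which turns out to be the linear equation $-\Delta f=(n+1)f$. In particular, $f$ is smooth.
\end{itemize}
Besides the Atiyah--Singer theorem and the Schr\"odinger--Lichnerowicz formula on smooth closed manifolds, the analytic input consists of the theorems of Rademacher and Rellich and interior regularity for the Laplacian.

Several ingredients have precedents. For smooth maps, the eigenvalue bound on closed manifolds is Llarull's argument, including his product with a long circle, combined with Kato's inequality. Related statements are in \cite{Listing}, \cite[Theorem 3.1]{Chow} and \cite[Theorem 4.1]{ChaiWan}. Jiang and Wang \cite[Section 5]{JiangWang} extend a similar bound to Lipschitz boundary maps by smoothing, as we do. Our neck is a version of the surgery and doubling constructions of Gromov and Lawson \cite{GLspin,GLclass}, with a Schwarzschild-type profile.

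Singularities are also removed geometrically by Chu, Lee and Zhu \cite{CLZ} and by Wang, Wang and Xie \cite{WWX}. They treat $L^\infty$-metrics and maps that are smooth off the singular set, using a conformal blow-up and index theory on complete manifolds. The idea that large curvature near the singular set pays for making the map constant there appears in \cite{WWX}.

Finally, the smoothness of almost everywhere isometric maps is deduced from harmonicity by Kupferman, Maor and Shachar \cite{KMS}, following Reshetnyak. They obtain harmonicity from the assumption that the map preserves orientation. We obtain it from the eigenvalue bound, in analogy with the classical argument of Bourguignon and Kazdan--Warner \cite{KW}, in which the metric is varied instead of the map.

Section~\ref{sec:closed} contains the eigenvalue bound on closed manifolds, Section~\ref{sec:double} transfers it to manifolds with cone-like singularities, and Section~\ref{sec:proof} derives the Main Theorem. From now on we write $m=n+1$ and regard maps to $\sphere^m$ as maps to $\R^{m+1}$.

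\section{An eigenvalue bound on closed manifolds}\label{sec:closed}

Let $T$ be a linear map between Euclidean spaces, with $m$-dimensional domain and singular values $\mu_1,\dots,\mu_m$. We write $|T|^2=\sum_i\mu_i^2$ and, as in \cite{CLZ},
\[
\sigma(T):=\sum_{i\neq j}\mu_i\mu_j .
\]
The function $\sigma$ is continuous and vanishes on maps of rank at most one. If $T$ is area non-increasing, then each summand is at most $1$, so that $\sigma(T)\leq m(m-1)$. From $2\mu_i\mu_j\leq\mu_i^2+\mu_j^2$ we get, for every $T$,
\begin{equation}\label{eq:energy}
\sigma(T)\leq(m-1)|T|^2 .
\end{equation}

For a compact connected Riemannian manifold $K$, possibly with boundary, and a function $V\in L^\infty(K)$, let
\[
\lambda(K,V):=\inf\Bigl\{\int_K\bigl(4|d\varphi|^2+V\varphi^2\bigr)\;:\;\varphi\in H^1(K),\ \int_K\varphi^2=1\Bigr\}.
\]
This is the lowest Neumann eigenvalue of $-4\Delta+V$, and by Rellich's theorem a minimizer exists. It is immediate from the definition that $\lambda(K,V)$ is monotone in $V$ and continuous under uniform convergence of $V$ and of the metric.

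\begin{proposition}\label{prop:closed}
Let $(X,g)$ be a closed connected Riemannian spin manifold of dimension $m\geq2$ and let $F\colon X\to\sphere^m$ be a Lipschitz map of non-zero degree. Then
\[
\lambda\bigl(X,\scal_g-\sigma(dF)\bigr)\leq0 .
\]
\end{proposition}

\begin{proof}
Put $V:=\scal_g-\sigma(dF)$.

\emph{Case 1: $m$ is even and $F$ is smooth.}
By the Atiyah--Singer theorem \cite[Theorem III.13.10]{LM}, the chiral Dirac operator of $X$ twisted with a bundle $E$ has index $\int_X\hat A(X)\operatorname{ch}(E)$. The Chern characters of the half-spinor bundles $\Sigma^\pm\sphere^m$ differ, up to sign, by the Euler class of $\sphere^m$. The indices for $E=F^*\Sigma^\pm\sphere^m$ therefore differ by $\pm2\deg F\neq0$. Hence the Dirac operator $D$ on $\Sigma X\otimes F^*\Sigma\sphere^m$ has a smooth section $\psi\neq0$ in its kernel.

At a given point, choose orthonormal bases $(e_i)$ and $(\bar e_i)$ with $dF(e_i)=\mu_i\bar e_i$. The Schr\"odinger--Lichnerowicz formula \cite[Theorem II.8.17]{LM} reads
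\[
D^2=\nabla^*\nabla+\tfrac14\scal_g+\mathcal R,\qquad
\mathcal R=-\tfrac12\sum_{i<j}\mu_i\mu_j\,(e_i\cdot e_j)\otimes(\bar e_i\cdot\bar e_j).
\]
Clifford multiplication by a unit vector is unitary, so $\mathcal R\geq-\frac14\sigma(dF)$. The Lipschitz function $\varphi=|\psi|$ satisfies Kato's inequality $|d\varphi|\leq|\nabla\psi|$ almost everywhere. Thus
\[
0=4\int_X|D\psi|^2\geq\int_X\bigl(4|d\varphi|^2+V\varphi^2\bigr).
\]

\emph{Case 2: $m$ is even and $F$ is Lipschitz.}
Mollification in charts gives smooth maps $u_k\colon X\to\R^{m+1}$ such that $u_k\to F$ uniformly and $du_k\to dF$ almost everywhere, with $du_k$ uniformly bounded. For large $k$, the maps $F_k=u_k/|u_k|$ are defined, converge in the same sense and are homotopic to $F$. The functions $V_k=\scal_g-\sigma(dF_k)$ are then uniformly bounded and converge to $V$ almost everywhere.

By Case 1 we have $\lambda(X,V_k)\leq0$, so the minimizers $\varphi_k$ are bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $\varphi$ with $\int\varphi^2=1$. By dominated convergence,
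\[
\Bigl|\int_XV_k\varphi_k^2-\int_XV\varphi^2\Bigr|\leq\|V_k\|_{L^\infty}\|\varphi_k^2-\varphi^2\|_{L^1}+\int_X|V_k-V|\varphi^2\longrightarrow0 .
\]
As the Dirichlet integral is weakly lower semicontinuous, $\int(4|d\varphi|^2+V\varphi^2)\leq0$.

\emph{Case 3: $m$ is odd.}
For $R>0$, give $Y=X\times(\R/2\pi\Z)$ the metric $g+R^2dt^2$. Fix $y_0\in\sphere^m$ and define a Lipschitz map $\widehat F\colon Y\to\sphere^{m+1}$ by
\[
\widehat F(x,t):=\begin{cases}
(\sin t\cdot F(x),\ \cos t), & 0\leq t\leq\pi,\\
(\sin t\cdot y_0,\ \cos t), & \pi\leq t\leq2\pi .
\end{cases}
\]
On the first half of $Y$, this is $F\times\id$ in polar coordinates, with singular values $\mu_1\sin t,\dots,\mu_m\sin t$ and $1/R$. The second half is mapped to a meridian. Hence $\deg\widehat F=\pm\deg F$ and $\sigma(d\widehat F)\leq\sigma(dF)+2mL/R$, where $L$ is a Lipschitz constant of $F$. Fubini's theorem and Case 2 give
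\[
\lambda(X,V)\leq\lambda(Y,V)\leq\lambda\bigl(Y,\scal_g-\sigma(d\widehat F)\bigr)+\frac{2mL}R\leq\frac{2mL}R .
\]
Now let $R\to\infty$.
\end{proof}

\section{Doubling of manifolds with cone-like singularities}\label{sec:double}

This section extends Proposition~\ref{prop:closed} to the following situation.

\begin{setup}\label{setup}
Let $(N,G)$ be a compact connected spin manifold with cone-like singularities, of dimension $m=n+1\geq3$ and with $\scal_G\geq m(m-1)$. On $M\times(0,\vartheta)$ we write
\begin{itemize}
\item $h_r=r^2g_r$, so that $G=dr^2+h_r$,
\item $A=\frac12h_r^{-1}\partial_rh_r$ for the shape operator of $M\times\{r\}$,
\item $H=\tr A=\partial_r\log\sqrt{\det h_r}$ for its mean curvature.
\end{itemize}
\end{setup}

\begin{proposition}\label{prop:singular}
There is $\delta_0>0$, depending only on $(N,G)$, with the following property. Let $0<\delta\leq\delta_0$ and let $F\colon N\to\sphere^m$ be a Lipschitz map of non-zero degree which is area non-increasing almost everywhere on $N\setminus N_\delta$. Then
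\[
\lambda\bigl(N_\delta,\scal_G-\sigma(dF)\bigr)\leq0 .
\]
\end{proposition}

No area condition is imposed on $N_\delta$, which will allow us to vary the map there. If $M$ is empty, the statement is contained in Proposition~\ref{prop:closed}. We therefore assume $M\neq\emptyset$ for the rest of this section.

\subsection{Construction of the neck}

The Gauss and Riccati equations give the standard formula
\begin{equation}\label{eq:scal}
\scal_G=r^{-2}\scal_{g_r}-2\partial_rH-H^2-\tr(A^2).
\end{equation}

\begin{lemma}\label{lem:link}
There are $r_0>0$ and $C\geq1$ such that $\scal_{g_r}\geq1$ and $H\leq C/r$ on $M\times(0,r_0]$.
\end{lemma}

\begin{proof}
We have $A=\frac1r\id+\frac12g_r^{-1}\partial_rg_r$. By \eqref{eq:conelimits}, $rA\to\id$ and $r^2\partial_rA\to-\id$ at each point of $M$. Multiplying \eqref{eq:scal} by $r^2$ and letting $r\to0$, we find $\scal_{g_0}\geq n(n-1)\geq2$, as in \cite[Proposition 4.1]{CHSS}. Since $g_r\to g_0$ in $C^2$, there is a constant $C_1$ with $1\leq\scal_{g_r}\leq C_1$ on $M$ for all small $r$.

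We have also seen that $rH\to n$. As the limits in \eqref{eq:conelimits} are only pointwise, a uniform bound needs a further argument. For all small $r$ and all $p\in M$, the uniform convergence $g_r\to g_0$ gives
\[
\int_{r/2}^rH(p,s)\,ds=n\log2+\tfrac12\log\frac{\det g_r(p)}{\det g_{r/2}(p)}\leq n .
\]
So $H(p,s)\leq2n/r$ for some $s\in[r/2,r]$. Moreover, \eqref{eq:scal} implies $\partial_rH\leq C_1/r^2$. Integrating from $s$ to $r$ yields $H(p,r)\leq(2n+C_1)/r$.
\end{proof}

Choose $0<\delta_0\leq r_0$ with $2\delta_0<\vartheta$ and $1/(2\delta_0^2)\geq m(m-1)$, and fix $0<\delta\leq\delta_0$. Let $\chi\colon(0,\vartheta)\to[0,1]$ be smooth, with $\chi(r)=1$ for $r\leq\delta$ and $\chi(r)=0$ for $r\geq2\delta$. For $0<\eps<\delta/3$, define a metric on the interior of $N_\eps$ by $G_\eps:=G$ on $N_{2\delta}$ and
\begin{equation}\label{eq:neck}
G_\eps:=\frac{dr^2}{1-\beta(r)}+h_r,\qquad\beta(r):=\chi(r)\Bigl(\frac\eps r\Bigr)^{1/(2C)},\qquad\eps<r<\vartheta .
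\end{equation}

\begin{lemma}\label{lem:neck}
The metrics $G_\eps$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:conv} $G_\eps\geq G$, and $G_\eps\to G$ smoothly on $N_\delta$ as $\eps\to0$.
\item\label{it:double} Two copies of $G_\eps$ fit together to a smooth metric on the double $X_\eps$ of $N_\eps$, which is a closed connected spin manifold.
\item\label{it:scal} $\scal_{G_\eps}\geq m(m-1)$ for $\eps<r\leq\delta$, and $\scal_{G_\eps}\geq1/(54\eps^2)$ for $\eps<r\leq3\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{it:conv} is clear from \eqref{eq:neck}.

The function $1-\beta$ has a simple zero at $r=\eps$, so $1-\beta(r)=(r-\eps)q(r)$ with $q$ smooth and positive near $\eps$. Across the gluing hypersurface we use the coordinate $s=\pm\sqrt{r-\eps}$, with the sign distinguishing the two copies. On both sides the metric becomes
\[
\frac{4\,ds^2}{q(\eps+s^2)}+h_{\eps+s^2},
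\]
which is smooth and positive definite at $s=0$. The double of a spin manifold is spin, and \ref{it:double} follows.

For \ref{it:scal}, apply \eqref{eq:scal} to $G_\eps$ in its arclength coordinate. This replaces $\partial_r$ by $\sqrt{1-\beta}\,\partial_r$ and $A$ by $\sqrt{1-\beta}\,A$, while the metrics of the slices stay the same. Hence
\begin{align*}
\scal_{G_\eps}&=r^{-2}\scal_{g_r}-(1-\beta)\bigl(2\partial_rH+H^2+\tr(A^2)\bigr)+\beta'H\\
&=(1-\beta)\scal_G+\beta\,r^{-2}\scal_{g_r}+\beta'H .
\end{align*}
For $\eps<r\leq\delta$ we have $\beta'=-\beta/(2Cr)$, so Lemma~\ref{lem:link} gives
\[
\scal_{G_\eps}\geq(1-\beta)\,m(m-1)+\frac\beta{2r^2}.
\]
The first bound follows from the choice of $\delta_0$. The second holds because $\beta\geq1/3$ for $r\leq3\eps$.
\end{proof}

\subsection{Deformation of the comparison map}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
Let $L$ be a Lipschitz constant of $F$ and put $y_i:=\overline F(x_i)$. Then $|F-y_i|\leq Lr$ on $M_i\times(0,\vartheta)$. Fix $y_0\in\sphere^m$ and smooth paths $\gamma_i\colon[1,2]\to\sphere^m$ from $y_0$ to $y_i$. Let $\eps$ be so small that $3L\eps\leq\frac12$. On $M_i\times[2\eps,3\eps]$, the map
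\[
v_i:=y_i+\Bigl(\frac r\eps-2\Bigr)(F-y_i)
\]
satisfies $|v_i-y_i|\leq3L\eps\leq\frac12$, and $dv_i$ has operator norm at most $4L$ with respect to $G$. Define $F_\eps\colon X_\eps\to\sphere^m$ by
\[
F_\eps:=\begin{cases}
F&\text{on }N_{3\eps},\\
v_i/|v_i|&\text{on }M_i\times[2\eps,3\eps],\\
\gamma_i(r/\eps)&\text{on }M_i\times[\eps,2\eps],\\
y_0&\text{on the second copy of }N_\eps .
\end{cases}
\]
The pieces match, and $F_\eps$ is Lipschitz because $G_\eps\geq G$.

To compute its degree, pick $y\in\sphere^m$ outside the paths $\gamma_i$ and outside small balls around the $y_i$. For small $\eps$, the preimages of $y$ under $F$ and under $F_\eps$ lie in the interior of $N_{3\eps}$, where the two maps agree. Both degrees equal the local degree over $y$, so $\deg F_\eps=\deg F\neq0$.

Let $V_\eps:=\scal_{G_\eps}-\sigma(dF_\eps)$ on $X_\eps$, with $\sigma$ taken with respect to $G_\eps$. For small $\eps$ we have $V_\eps\geq0$ almost everywhere outside the first copy of $N_\delta$. Indeed, Lemma~\ref{lem:neck} shows the following.
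\begin{itemize}
\item For $3\eps\leq r\leq\delta$, the map $F_\eps=F$ is area non-increasing for $G$, hence for $G_\eps$. So $\sigma(dF_\eps)\leq m(m-1)\leq\scal_{G_\eps}$.
\item For $2\eps\leq r\leq3\eps$, we have $\sigma(dF_\eps)\leq m(m-1)(8L)^2$, whereas $\scal_{G_\eps}\geq1/(54\eps^2)$.
\item For $\eps\leq r\leq2\eps$ and on the second copy, $dF_\eps$ has rank at most one, so $V_\eps=\scal_{G_\eps}$. For small $\eps$, the scalar curvature is positive on all of $X_\eps$ by \ref{it:conv} and \ref{it:scal}.
\end{itemize}

Let $\varphi$ be a minimizer for $\lambda(X_\eps,V_\eps)$. By Proposition~\ref{prop:closed},
\[
\int_{X_\eps}4|d\varphi|^2+\int_{N_\delta}V_\eps\varphi^2\leq\lambda(X_\eps,V_\eps)\leq0 .
\]
If $\varphi$ vanished on $N_\delta$, this would make $\varphi$ constant on $X_\eps$, hence zero. So $\varphi|_{N_\delta}$ is a non-zero test function, and $\lambda\bigl((N_\delta,G_\eps),V_\eps\bigr)\leq0$. On $N_\delta$ we have $G_\eps\to G$ smoothly and $V_\eps\to\scal_G-\sigma(dF)$ in $L^\infty$. Letting $\eps\to0$ finishes the proof.
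\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

We will use the following first-order perturbation of the lowest eigenvalue twice.

\begin{lemma}\label{lem:variation}
Let $K$ be a compact connected Riemannian manifold, possibly with boundary. For small $t>0$, let $V_t\in L^\infty(K)$ satisfy $\lambda(K,V_t)\leq0$, and suppose that $V_t/t\to W$ in $L^\infty(K)$ as $t\to0$. Then $\int_KW\leq0$.
\end{lemma}

\begin{proof}
The minimizers $\varphi_t$ satisfy
\[
0\leq4\int_K|d\varphi_t|^2\leq-\int_KV_t\varphi_t^2\leq\|V_t\|_{L^\infty}\longrightarrow0 .
\]
By Rellich's theorem and the connectedness of $K$, they converge in $L^2$ to a constant $c\neq0$ along some sequence $t\to0$. Along this sequence, $c^2\int_KW=\lim\int_K(V_t/t)\varphi_t^2\leq0$.
\end{proof}

Let $(N,G)$ and $f$ be as in the Main Theorem, so that we are in Setup~\ref{setup}. Let $\delta_0$ be given by Proposition~\ref{prop:singular}.

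\medskip
\emph{Step 1: $df$ is an isometry almost everywhere.}
The bounded function $W:=m(m-1)-\sigma(df)$ is non-negative, and $tW\leq\scal_G-\sigma(df)$ for $0<t\leq1$. Proposition~\ref{prop:singular} gives $\lambda(N_\delta,tW)\leq0$ for every $\delta\leq\delta_0$. By Lemma~\ref{lem:variation}, $W=0$ almost everywhere on each $N_\delta$, and hence on $N$. The singular values of $df$ therefore satisfy $\mu_i\mu_j=1$ for all $i\neq j$. Since $m\geq3$, they all equal $1$. In particular, $|df|^2=m$ almost everywhere.

\medskip
\emph{Step 2: $f$ is smooth.}
Let $\xi\in C_c^\infty(N,\R^{m+1})$ and choose $\delta\leq\delta_0$ such that $\xi$ is supported in the interior of $N_\delta$. For small $t>0$, put
\[
u_t:=f+t\xi,\qquad f_t:=\frac{u_t}{|u_t|}\colon N\to\sphere^m .
\]
The Lipschitz maps $f_t$ form a deformation of $f$ which is stationary outside the support of $\xi$. So they have non-zero degree, and Proposition~\ref{prop:singular} applies to them. The differential $df_t$ is the component of $du_t/|u_t|$ orthogonal to $u_t$. Together with \eqref{eq:energy}, this gives
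\[
\scal_G-\sigma(df_t)\geq(m-1)\Bigl(m-\frac{|du_t|^2}{|u_t|^2}\Bigr)=:V_t ,
\]
and hence $\lambda(N_\delta,V_t)\leq0$. Using $|f|=1$ and $|df|^2=m$, we compute
\[
\frac{V_t}t=(m-1)\,\frac{2m\langle f,\xi\rangle-2\langle df,d\xi\rangle+t\bigl(m|\xi|^2-|d\xi|^2\bigr)}{|u_t|^2}.
\]
As $t\to0$, this converges in $L^\infty$ to $2(m-1)\bigl(m\langle f,\xi\rangle-\langle df,d\xi\rangle\bigr)$. Lemma~\ref{lem:variation}, applied for $\xi$ and for $-\xi$, yields
\[
\int_N\langle df,d\xi\rangle=m\int_N\langle f,\xi\rangle .
\]
Thus each component of $f$ is a weak solution of $-\Delta u=mu$. Weak solutions of linear elliptic equations with smooth coefficients are smooth \cite[Corollary 8.11]{GT}. So $f$ is smooth, and by Step 1 it is a local Riemannian isometry.

\medskip
\emph{Step 3: $f$ is a diffeomorphism onto the punctured sphere.}
We finish with a covering argument, similar to the one in \cite{CHSS,Sch}. Put $P:=\{\bar f(x_1),\dots,\bar f(x_\ell)\}$ and $Z:=f^{-1}(P)\subset N$. Since $f$ is a local diffeomorphism, $Z$ is closed and discrete, so $N\setminus Z$ is connected and dense in $N$. The restriction
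\begin{equation}\label{eq:cover}
f\colon N\setminus Z\longrightarrow\sphere^m\setminus P
\end{equation}
is proper because $\overline N$ is compact, and hence it is a covering map. Its target is simply connected, as $m\geq3$. Therefore \eqref{eq:cover} is a diffeomorphism.

It remains to see that $Z$ is empty. Suppose that $f(p)=\bar f(x_i)$ for some $p\in N$, and choose $\delta$ such that $p$ lies in the interior of $N_\delta$. Then $f(N_\delta)$ is a neighborhood of $\bar f(x_i)$. A point $p'\in N\setminus(N_\delta\cup Z)$ close enough to $x_i$ thus has the same image as some point of $N_\delta$. This image is not in $P$, which contradicts the injectivity of \eqref{eq:cover}.

Hence $f$ is a smooth Riemannian isometry from $(N,G)$ onto $\sphere^m\setminus P$. \qed

\end{document}
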